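\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{}[section]
\newcommand{\Proof}{\noindent{\bf Proof.}\ \ }
\newcommand{\bbox}{\hfill\rule{4pt}{9pt}\bigbreak}
\newcommand{\step}[2]{\medskip\noindent(#1)\ {\em #2}\medskip}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ER}{\mathrm{ER}}
\newcommand{\vare}{\varepsilon}

\title{Canonical Ramsey numbers of partite hypergraphs\\ in every uniformity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A {\em $t$-box} in $[N]^k$ is a product of $k$ sets of size $t$. When $[N]^k$ is coloured, with any number of colours, a box is {\em canonical} if for some set $J$ of coordinates, two of its points have the same colour exactly when they agree on $J$. Let $\ER_k(t)$ be the least $N$ that forces a canonical $t$-box. A random colouring gives $\ER_k(t)\ge t^{(1-o(1))t^{k-1}}$, and the order of the exponent was known for $k=2$ and $k=3$. We determine it for all $k$:
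\begin{itemize}
\item For every $k\ge 2$, $\ER_k(t)\le t^{(2k-1+o(1))t^{k-1}}$, and so $\log \ER_k(t)=\Theta(t^{k-1}\log t)$.
\end{itemize}
We also prove two extensions, both best possible up to a constant factor in the size of the structure found:
\begin{itemize}
\item If an $n$-vertex $k$-uniform hypergraph has a positive density of copies of a fixed hypergraph $F$, then every colouring of its edges contains a canonically coloured blow-up of $F$ with parts of size $\Omega((\log n/\log\log n)^{1/(k-1)})$.
\item For fixed $h$, every colouring of the $k$-subsets of $[n]$ has $h$ blocks of this size whose transversal $k$-sets are coloured in one of $3^k$ patterns.
\end{itemize}
\end{abstract}

\section{Introduction}

We write $[n]=\{1,\ldots,n\}$, and logarithms are natural. A {\em $k$-graph} is a $k$-uniform hypergraph, and $k\ge 2$ throughout. A {\em colouring} of a set is any function defined on it, with no restriction on the number of colours. A {\em $t$-box} is a Cartesian product of sets that all have size $t$. If $x$ is a point of a product and $J$ is a set of coordinates, $x_J$ denotes the restriction of $x$ to $J$.

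The canonical Ramsey theorem of Erd\H{o}s and Rado~\cite{ER} says:

\begin{thm}\label{erdosrado}
For all $k,h$ there exists $n$ such that for every colouring of the $k$-subsets of $[n]$, there are $X\subseteq [n]$ with $|X|=h$, and $Q\subseteq [k]$, with the following property. Two subsets $\{x_1<\cdots<x_k\}$ and $\{y_1<\cdots<y_k\}$ of $X$ have the same colour if and only if $x_i=y_i$ for all $i\in Q$.
\end{thm}

The least such $n$ is a $(k-1)$-fold iterated exponential of a power of $h$ (see \cite{LR,shelah}). We are concerned with the partite version, which goes back to Rado~\cite{rado}. Given a colouring of $[N]^k$ and $J\subseteq [k]$, a box is {\em $J$-canonical} if two of its points $x,y$ have the same colour exactly when $x_J=y_J$, and it is {\em canonical} if it is $J$-canonical for some $J$. So $J=\emptyset$ means monochromatic, and $J=[k]$ means rainbow. Let $\ER_k(t)$ be the least $N$ such that every colouring of $[N]^k$ has a canonical $t$-box. This is the Erd\H{o}s-Rado number of the complete $k$-partite $k$-graph with parts of size $t$.

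Az\'ocar Carvajal, Santos and Schacht~\cite{CSS} showed that $\ER_k(t)$ is only singly exponential for each fixed $k$. Their upper bound has the form $t^{t^{k^2}}$, while a random colouring gives the lower bound $t^{(1-o(1))t^{k-1}}$. For $k=2$ the exponent in the lower bound has the right order, by a theorem of Dob\'ak and Mulrenin~\cite{DM} (see also~\cite{GMSW}), and Gvozdi\'c, Hunter, Milojevi\'c and Sudakov~\cite{GHMS} recently obtained sharp bounds for $k=3$. As far as we know, the order of $\log \ER_k(t)$ was open for every $k\ge 4$. In section \ref{sec:main} we settle it:

\begin{thm}\label{main}
For every $k\ge 2$, $\ER_k(t)\le t^{(2k-1+o(1))t^{k-1}}$ as $t\to\infty$. Consequently $\log \ER_k(t)=\Theta(t^{k-1}\log t)$.
\end{thm}

We do not determine the constant in the exponent, which lies between $1$ and $2k-1$. But the side of the largest canonical box that $[N]^k$ must contain is now known asymptotically up to a factor $(2k-1)^{1/(k-1)}$, and this factor tends to $1$ as $k$ grows.

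There are three natural ways to ask for more than \ref{main}:
\begin{itemize}
\item Colour only a subset of $[N]^k$, and ask for a canonical box inside that subset.
\item Look for a canonically coloured blow-up of an arbitrary $k$-graph, a box being a blow-up of one edge.
\item Return to the setting of \ref{erdosrado}, but allow a small proportion of the $k$-subsets of $X$ to be ignored.
\end{itemize}
One theorem, \ref{general} below, handles all three. For the first we have the following canonical form of Erd\H{o}s's theorem~\cite{erdos} on boxes in dense sets. Its case $\delta=1$ gives the upper bound in \ref{main}.

\begin{thm}\label{dense}
For all $k\ge 2$ and $\vare>0$ there exists $t_0$ with the following property. Let $t\ge t_0$, let $0<\delta\le 1$, and let $N\ge (t^{2k-1}/\delta)^{(1+\vare)t^{k-1}}$. If $A\subseteq [N]^k$ and $|A|\ge \delta N^k$, then for every colouring of $A$, some $t$-box included in $A$ is canonical.
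\end{thm}

The second calls for more definitions. Let $F$ be a $k$-graph with vertex set $[h]$. For sets $X_1,\ldots,X_h$ and $J\subseteq [h]$ we write $X_J=\prod_{i\in J}X_i$. Suppose that $\chi_e$ is a colouring of $X_e$, for each $e\in E(F)$. The box $X_1\times\cdots\times X_h$ is {\em canonical} for these colourings if there are sets $J_e\subseteq e\;(e\in E(F))$, and an equivalence relation $\sim$ on $E(F)$, such that:
\begin{itemize}
\item $J_e=J_f$ whenever $e\sim f$; and
\item for all $e,f\in E(F)$, $x\in X_e$ and $y\in X_f$, we have $\chi_e(x)=\chi_f(y)$ if and only if $e\sim f$ and $x_{J_e}=y_{J_f}$.
\end{itemize}
When $F$ is a single edge this agrees with the earlier definition.

A {\em copy} of $F$ in a $k$-graph $G$ is an injection from $[h]$ to $V(G)$ that maps edges to edges. A {\em $t$-blow-up} of $F$ in $G$ consists of disjoint sets $X_1,\ldots,X_h\subseteq V(G)$ of size $t$ such that every point of $X_1\times\cdots\times X_h$ is a copy of $F$. A colouring of $E(G)$ then induces a colouring of each $X_e$, so we may speak of a canonical blow-up.

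Nikiforov~\cite{nikiforov} for graphs, and recently Mubayi~\cite{mubayi} for all $k$, proved that a positive density of copies of $F$ forces a $t$-blow-up with $t=\Omega((\log n)^{1/(k-1)})$. We show that a canonical blow-up can be found that is not much smaller:

\begin{thm}\label{blowup}
For every $k$-graph $F$ with $h$ vertices and at least one edge, there exists $c>0$ such that the following holds for all $\gamma>0$ and all $n$ sufficiently large in terms of $F,\gamma$. If an $n$-vertex $k$-graph $G$ has at least $\gamma n^h$ copies of $F$, then every colouring of $E(G)$ has a canonical $t$-blow-up of $F$, for some $t\ge c(\log n/\log\log n)^{1/(k-1)}$.
\end{thm}

For the third, let $X_1<\cdots<X_h$ be sets of integers, meaning that each member of $X_i$ is less than each member of $X_{i+1}$. We call them {\em blocks}. A subset of their union is {\em transversal} if it meets each block at most once. When the blocks have equal size, the proportion of $k$-subsets of the union that are not transversal is at most $\binom k2/h$.

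\begin{thm}\label{blocks}
For all $h\ge k\ge 2$ there exists $c>0$ such that for all sufficiently large $n$, and every colouring of the $k$-subsets of $[n]$, there are blocks $X_1<\cdots<X_h$ in $[n]$ of a common size $t\ge c(\log n/\log\log n)^{1/(k-1)}$, and sets $P\subseteq Q\subseteq [k]$, with the following property. Two transversal sets $\{x_1<\cdots<x_k\}$ and $\{y_1<\cdots<y_k\}$ have the same colour if and only if $x_i=y_i$ for all $i\in P$, and $x_i,y_i$ lie in the same block for all $i\in Q$.
\end{thm}

With a bounded number of colours, the corresponding theorem on almost monochromatic sets is due to Conlon, Fox and Sudakov~\cite{CFS} for $k=3$ and to Mubayi~\cite{mubayi} in general.

One step of our method resembles work of Chudnovsky, Fox, Scott, Seymour and Spirkl~\cite{purepairs} on induced subgraphs. They fix part of a copy of a graph (the ``anchor'') so that the extensions of it form a product, and use this to pass from many copies of one pattern to many copies of a modified pattern. In section \ref{sec:anchors} we show how to make such a change at all points of a box at once. The other ingredients are standard. One is a generalized H\"older inequality (see \cite{hatami,CL}). The other is the principle, used in \cite{LR} and in the papers on partite hypergraphs cited above, that if colours are rarely repeated then a random choice is nearly rainbow.

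\section{Two constructions}\label{sec:lower}

We begin with two known constructions that show what cannot be improved.

\begin{thm}\label{random}
Let $k,t\ge 2$ and $q=t^k-1$, and suppose that $kn^{kt}<q^{t^k-t^{k-1}}$. Then there is a colouring of $[n]^k$ with no canonical $t$-box, and there is a colouring of the complete $k$-graph on $[n]$ with no canonical $t$-blow-up of an edge.
\end{thm}
\Proof
In either setting, colour uniformly and independently with $q$ colours. There are at most $n^{kt}$ boxes to consider, and none is rainbow, since $q<t^k$. If a box is $J$-canonical and $i\in [k]\setminus J$, then each of its $t^{k-1}$ lines in direction $i$ is monochromatic. For a given box and a given $i$, this has probability $q^{-(t-1)t^{k-1}}$. So the expected number of canonical boxes is less than one.~\bbox

Hence $\ER_k(t)\ge t^{(1-o(1))t^{k-1}}$. The structures found in \ref{blowup} and \ref{blocks} each contain a canonical $t$-blow-up of an edge, so both results are best possible apart from the value of $c$.

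The patterns of \ref{erdosrado} correspond to the case $P=Q$ of \ref{blocks}. To see that these are not enough, we use the stepping-up construction of Erd\H{o}s and Hajnal (see~\cite{GRS}).

\begin{thm}\label{stepup}
For every $q\ge 1$, the triples of a set of size $2^{2^q}$ can be coloured with $2q$ colours so that no four points have all their triples of one colour.
\end{thm}
\Proof
For distinct non-negative integers $a,b$, let $d(a,b)\ge 0$ be the position of the most significant binary digit in which they differ. If $a<b<c$, then $d(a,b)\ne d(b,c)$, and $d(a,c)$ is the larger of the two. For $0\le a<b<c<2^{2^q}$, colour $\{a,b,c\}$ by recording which of $d(a,b),d(b,c)$ is larger, together with $d(d(a,b),d(b,c))\in\{0,\ldots,q-1\}$.

Suppose that all triples of $a_1<a_2<a_3<a_4$ have the same colour, and let $d_i=d(a_i,a_{i+1})$. Then $d_1,d_2,d_3$ is strictly monotone. The triples $\{a_1,a_2,a_3\}$ and $\{a_2,a_3,a_4\}$ show that $d(d_1,d_2)=d(d_2,d_3)$, which is impossible for a strictly monotone sequence.~\bbox

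Take $k=3$, $h\ge 4$ and $t>2q$ in this colouring. A pattern with $P\ne\emptyset$ uses at least $t$ colours, and one with $P=Q=\emptyset$ gives four points with all their triples of one colour. So if we insisted that $P=Q$ in \ref{blocks}, we could only guarantee $t=O(\log\log n)$.

\section{Grids}\label{sec:grids}

Let $V_1,\ldots,V_h$ be nonempty finite sets, and let $V=V_1\times\cdots\times V_h$. It is easier to count boxes if repetitions are allowed. For $s\ge 1$, an {\em $s$-grid} is a matrix $Y=(y_{i,j}:i\in [h],\,j\in [s])$ with $y_{i,j}\in V_i$. For $J\subseteq [h]$ and $\omega\in [s]^J$, let
$$Y(\omega)=(y_{i,\omega_i}:i\in J)\in V_J.$$
(When $J=\emptyset$, both $[s]^J$ and $V_J$ have one element.) The grid {\em lies in} $A\subseteq V$ if $Y(\nu)\in A$ for all $\nu\in [s]^h$. A {\em random $s$-grid} has independent uniform entries. For $w:V\to [0,\infty)$ we define
$$Z_s(w)=\E\prod_{\nu\in [s]^h}w(Y(\nu)),$$
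where $Y$ is a random $s$-grid. We write $1_A$ for the indicator function of $A$, and $Z_s(A)$ for $Z_s(1_A)$. Thus $Z_s(A)$ is the probability that $Y$ lies in $A$, and it is non-increasing in $s$.

The next inequality is well known; in essence it says that complete partite hypergraphs are weakly norming~\cite{hatami,CL}.

\begin{thm}\label{holder}
Let $J\subseteq [h]$, and let $w_\omega:V\to[0,\infty)$ for each $\omega\in [s]^J$. If $Y$ is a random $s$-grid, then
$$\E\prod_{\nu\in [s]^h}w_{\nu_J}(Y(\nu))\le \prod_{\omega\in [s]^J}Z_s(w_\omega)^{1/s^{|J|}}.$$
\end{thm}
\Proof
We use induction on $|J|$. If $J=\emptyset$, the two sides are equal. Otherwise choose $i\in J$, and condition on all rows of $Y$ except row $i$. For $j\in [s]$, let $p_j$ be the conditional expectation of the product of the factors with $\nu_i=j$. These $s$ products are conditionally independent, because the $j$th involves only the entry $y_{i,j}$ of row $i$. So the left side equals $\E(p_1\cdots p_s)$, which by H\"older's inequality is at most $\prod_j(\E p_j^s)^{1/s}$.

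For $\omega'\in [s]^{J\setminus\{i\}}$, let $(\omega',j)\in [s]^J$ be its extension with $i$th coordinate $j$. Conditional independence also gives
$$\E p_j^s=\E\prod_{\nu\in [s]^h}w_{(\nu_{J\setminus\{i\}},\,j)}(Y(\nu)).$$
We bound this by the inductive hypothesis for $J\setminus\{i\}$, and multiply over $j$.~\bbox

Taking $J=[h]$, with one function equal to $1_A$ and the rest equal to $1$, we recover the count behind Erd\H{o}s's theorem~\cite{erdos}:

\begin{thm}\label{boxcount}
If $A\subseteq V$ and $|A|\ge \delta|V|$, then $Z_s(A)\ge \delta^{s^h}$.
\end{thm}

If $Z_s(A)>0$, a {\em random $s$-grid in $A$} means a random $s$-grid conditioned to lie in $A$. Its entries are usually far from independent. However, its distribution is unchanged if we permute the entries of any one row. Also, its entries are seldom repeated:

\begin{thm}\label{repeats}
Let $Z_s(A)>0$, let $Y$ be a random $s$-grid in $A$, let $i\in [h]$, and let $j,j'\in [s]$ be distinct. Then $y_{i,j}=y_{i,j'}$ with probability at most $\left(|V_i|\,Z_s(A)^{1/s}\right)^{-1}$.
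\end{thm}
\Proof
Consider an unconditioned random $s$-grid. Given its rows other than row $i$, there is a set $U\subseteq V_i$ such that the grid lies in $A$ if and only if all entries of row $i$ belong to $U$. Let $p=|U|/|V_i|$, so that $Z_s(A)=\E p^s$. The probability that the grid lies in $A$ and has $y_{i,j}=y_{i,j'}$ is $\E p^{s-1}/|V_i|$, and this is at most $Z_s(A)^{1-1/s}/|V_i|$. Now divide by $Z_s(A)$.~\bbox

\section{Anchors}\label{sec:anchors}

In \cite[6.2]{purepairs}, a graph $H$ has many induced copies in a graph $G$, and $S$ is a stable set of $H$. The anchor of a copy is its restriction to $H\setminus S$. Once the anchor is fixed, the conditions on the images of the vertices of $S$ separate. Then either the sets of possible images are pairwise sparse, or some graph obtained from $H$ by adding edges within $S$ also has many copies. A bounded number of such steps loses only a polynomial factor.

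We need a similar step in which the copies are grids, and the new condition is imposed on every point of the grid. Our anchor is the last column. Say that $B\subseteq V$ {\em depends only on $J$} if whether $x\in B$ is determined by $x_J$.

\begin{thm}\label{anchor}
Let $s\ge 1$, let $A\subseteq V$ with $Z_{s+1}(A)>0$, and let $J\subseteq [h]$. For each $a\in V$, let $B_a\subseteq V$ depend only on $J$. Let $Y$ be a random $(s+1)$-grid in $A$, and suppose that with probability at least $\rho>0$,
$$Y(1,\ldots,1)\in B_{Y(s+1,\ldots,s+1)}.$$
Then there exists $a\in V$ such that
$$Z_s(A\cap B_a)\ge \rho^{s^{|J|}}Z_{s+1}(A).$$
\end{thm}
\Proof
Let $\ell=s^{|J|}$. For $a\in V$, let $A_a$ be the set of all $x\in V$ such that
$$\{x_1,a_1\}\times\cdots\times\{x_h,a_h\}\subseteq A.$$
In particular $A_a\subseteq A$. An $(s+1)$-grid with last column $a$ lies in $A$ if and only if the $s$-grid formed by its other columns lies in $A_a$. Hence, writing $\E_a$ for the average over $a\in V$, we have
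$$\E_a Z_s(A_a)=Z_{s+1}(A).$$

Let $p_a$ be the probability that a random $s$-grid $Y'$ lies in $A_a$ and satisfies $Y'(1,\ldots,1)\in B_a$. The hypothesis says that $\E_a p_a\ge \rho Z_{s+1}(A)$.

\step{1}{For each $a\in V$, $p_a\le Z_s(A\cap B_a)^{1/\ell}\,Z_s(A_a)^{1-1/\ell}$.}

\noindent Apply \ref{holder}, taking $w_\omega$ to be the indicator of $A_a\cap B_a$ when $\omega$ is the all-ones member of $[s]^J$, and the indicator of $A_a$ for the other $\ell-1$ values of $\omega$. Since $B_a$ depends only on $J$, the left side of \ref{holder} is exactly $p_a$. Since $A_a\cap B_a\subseteq A\cap B_a$, (1) follows.

\medskip

Averaging (1) over $a$, and using H\"older's inequality, we obtain
$$\rho Z_{s+1}(A)\le \left(\E_a Z_s(A\cap B_a)\right)^{1/\ell}Z_{s+1}(A)^{1-1/\ell}.$$
Thus $\E_a Z_s(A\cap B_a)\ge \rho^\ell Z_{s+1}(A)$, and some $a$ does at least as well as the average.~\bbox

The loss in \ref{anchor} is a factor $\rho$ for each member of $[s]^J$, however small $Z_{s+1}(A)$ may be. So when we apply it several times, the losses in the exponent add up instead of multiplying. This is why the final bound has the right order.

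\section{Finding a canonical box}\label{sec:main}

Here is an outline for the case when $F$ is a single edge. Take a random grid. If any two of its points are unlikely to share a colour, we delete a few entries and are left with a rainbow box. Otherwise there are two points, agreeing on some set $S$ of coordinates, that share a colour with probability at least $\rho$, where $\rho$ is about $t^{1-2k}$. We treat the other coordinates of the second point as an anchor. Then, with probability at least $\rho$, the colour of the first point is correctly predicted by a function of its coordinates in $S$. By \ref{anchor}, there are many grids on which the prediction is correct everywhere.

Now we choose a random grid among those, and ask whether the predicted colours are likely to be distinct. We have no control over the new distribution, and coincidences that were rare before may have become common. That does no harm, because any common coincidence lets us apply \ref{anchor} again and shrink $S$ further. For general $F$ we must also compare the colours on different edges.

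\begin{thm}\label{general}
Let $k\ge 2$, let $F$ be a $k$-graph with vertex set $[h]$ and $m\ge 1$ edges, and let $\eta>0$. There exists $t_0$ such that the following holds for all $t\ge t_0$, with $s=\lceil (1+\eta)t\rceil$. Let $V=V_1\times\cdots\times V_h$, let $\chi_e$ be a colouring of $V_e$ for each $e\in E(F)$, and let $A\subseteq V$ with $Z_s(A)>0$. If
$$|V_i|\ge Z_s(A)^{-1/t}\;t^{((2k-1)m+\eta)t^{k-1}}$$
for each $i\in [h]$, then $A$ includes a $t$-box that is canonical for the colourings $\chi_e$.
\end{thm}
\Proof
Define
$$M=(k+1)m,\qquad u=\lceil t/\log t\rceil,\qquad s_0=t+u+M,\qquad \rho=t^{1-2k}(\log t)^{-2},$$
and let $L=ms_0^k+Ms_0^{k-1}$. As $t\to\infty$ we have $s_0=(1+o(1))t$, $L=(m+o(1))t^k$ and $\log(1/\rho)=(2k-1+o(1))\log t$. Since $k\ge 2$, we can choose $t_0$, depending only on $F$ and $\eta$, such that for all $t\ge t_0$:
\begin{itemize}
\item $s_0\le s$ and $\rho\le 1$;
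\item $m^2s_0^{2k}\rho+1\le u$; and
\item $hs_0^2\,\rho^{-L/t}\le t^{((2k-1)m+\eta)t^{k-1}}$.
\end{itemize}

A {\em scheme} consists of a family $(J_r,g_r)\;(r\in R)$, where $J_r\subseteq [h]$ and $g_r$ is a colouring of $V_{J_r}$, together with a surjection $e\mapsto r(e)$ from $E(F)$ to $R$ such that $J_{r(e)}\subseteq e$ for each $e$. It follows that $1\le |R|\le m$, and $|J_r|\le k$ for each $r$. The {\em weight} of the scheme is $\sum_{r\in R}(|J_r|+1)$. A set $A'\subseteq V$ {\em obeys} the scheme if
$$\chi_e(x_e)=g_{r(e)}\left(x_{J_{r(e)}}\right)$$
for all $x\in A'$ and $e\in E(F)$.

Given a scheme and an $n$-grid $Y$, a {\em site} is a pair $(r,\omega)$ with $r\in R$ and $\omega\in [n]^{J_r}$. Its {\em colour} is $g_r(Y(\omega))$. Two distinct sites {\em clash} if they have the same colour.

\step{1}{Suppose that $A'$ obeys a scheme, that $n\ge 1$ and $Z_{n+1}(A')>0$, and that for a random $(n+1)$-grid in $A'$, some two sites clash with probability at least $\rho$. Then there exist $A''\subseteq A'$, a scheme of smaller weight that $A''$ obeys, and $d\le k$, such that
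$$Z_n(A'')\ge \rho^{n^d}Z_{n+1}(A').$$
Moreover, the number of $r$ with $|J_r|=k$ does not increase, and it decreases if $d=k$.}

\noindent Let the two sites be $(r,\omega)$ and $(r',\omega')$, where $|J_r|\ge |J_{r'}|$ and possibly $r=r'$. Let $d=|J_r|$, and let
$$S=\{i\in J_r\cap J_{r'}:\omega_i=\omega'_i\}.$$
The distribution of the grid is invariant under permutations within each row. So we may assume that $\omega_i=1$ for all $i\in J_r$, that $\omega'_i=1$ for all $i\in S$, and that $\omega'_i=n+1$ for all $i\in J_{r'}\setminus S$.

For $a\in V$, let $g^a$ be the colouring of $V_S$ obtained from $g_{r'}$ by fixing coordinate $i$ to be $a_i$, for each $i\in J_{r'}\setminus S$. Let
$$B_a=\{x\in V: g_r(x_{J_r})=g^a(x_S)\}.$$
Then $B_a$ depends only on $J_r$, because $S\subseteq J_r$. The two sites clash in a grid $Y$ exactly when $Y(1,\ldots,1)\in B_{Y(n+1,\ldots,n+1)}$. By \ref{anchor}, there exists $a\in V$ such that $A''=A'\cap B_a$ satisfies the inequality in (1).

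If $S\ne J_r$, we replace $(J_r,g_r)$ by $(S,g^a)$. If $S=J_r$, then $J_{r'}=J_r$ since $|J_r|\ge |J_{r'}|$, and $\omega=\omega'$. So $r\ne r'$, as the sites are distinct, and $g^a=g_{r'}$. In this case we remove $r$ from $R$, and reassign to $r'$ all edges that were assigned to $r$. In both cases the result is a scheme, and $A''$ obeys it by the definition of $B_a$. The set $J_r$ has been shrunk or removed, and the other sets are unchanged, which gives the remaining assertions of (1).

\step{2}{There exist $A^*\subseteq A$, a scheme that $A^*$ obeys, and an integer $n$ with $t+u\le n\le s_0$, such that $Z_n(A^*)\ge \rho^LZ_s(A)$, and such that for a random $n$-grid in $A^*$, every two sites clash with probability less than $\rho$.}

\noindent Start with the set $A$, with grids of size $s_0$, and with the scheme given by $R=E(F)$, $r(e)=e$ and $(J_e,g_e)=(e,\chi_e)$. This scheme has weight $M$, the set $A$ obeys it, and $Z_{s_0}(A)\ge Z_s(A)>0$. Apply (1) for as long as possible, reducing the size of the grids by one each time.

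The weight is always positive, so there are fewer than $M$ steps, and the size stays at least $t+u$. At most $m$ steps have $d=k$, and each of them loses a factor no worse than $\rho^{s_0^k}$. Each other step loses a factor no worse than $\rho^{s_0^{k-1}}$. So (2) holds when the process stops.

\step{3}{There is an $n$-grid lying in $A^*$ for which the number of clashing pairs of sites, plus the number of pairs of equal entries in the same row, is at most $u$.}

\noindent Take a random $n$-grid in $A^*$. There are at most $ms_0^k$ sites, so the expected number of clashing pairs is at most $m^2s_0^{2k}\rho$. Since $n\ge t$ and $Z_n(A^*)\le 1$, for each $i\in [h]$ we have
$$|V_i|\,Z_n(A^*)^{1/n}\ge |V_i|\,Z_s(A)^{1/t}\rho^{L/t}\ge hs_0^2,$$
by (2), the hypothesis on $|V_i|$, and the choice of $t_0$. There are at most $hs_0^2$ pairs of entries in the same row, so by \ref{repeats} the expected number of equal pairs is at most one. The total expectation is therefore at most $m^2s_0^{2k}\rho+1\le u$, and (3) follows.

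\medskip

Fix a grid $Y$ as in (3). Say that a site $(r,\omega)$ {\em uses} the positions $(i,\omega_i)\;(i\in J_r)$ of the matrix $Y$. If neither of two sites uses any position, then whether they clash does not depend on the grid; and since they clash with probability less than $\rho\le 1$, they do not clash. So for each clashing pair we can delete a position used by one of its two sites. For each pair of equal entries in a row, we delete one of the two positions.

At most $u$ positions are deleted, so we can choose $t$ undeleted positions in each row. Let $X_i$ be the set of entries in the chosen positions of row $i$. These entries are distinct, and so $X_1\times\cdots\times X_h$ is a $t$-box included in $A^*$, and hence in $A$.

Define $J_e=J_{r(e)}$, and let $e\sim f$ mean that $r(e)=r(f)$. Let $e\in E(F)$ and $x\in X_e$. There is a unique site $(r(e),\omega)$ that uses only chosen positions and has $Y(\omega)=x_{J_e}$. Since $x$ extends to a point of the box, and $A^*$ obeys the scheme, $\chi_e(x)$ is the colour of this site. No two sites that use only chosen positions clash. Hence for $x\in X_e$ and $y\in X_f$, we have $\chi_e(x)=\chi_f(y)$ if and only if $x,y$ give the same site, that is, if and only if $e\sim f$ and $x_{J_e}=y_{J_f}$. The box is therefore canonical.~\bbox

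\noindent{\bf Proof of \ref{dense} and \ref{main}.}\ \
Choose $\eta$ with $0<\eta\le\vare$ and $(1+2\eta)^k\le 1+\vare$. Let $F$ be a single edge, so that $h=k$ and $m=1$. Let $t\ge 1/\eta$ be large enough for \ref{general}, and let $s=\lceil(1+\eta)t\rceil$. Then $s\le (1+2\eta)t$, and so by \ref{boxcount},
$$Z_s(A)^{-1/t}\le \delta^{-s^k/t}\le \delta^{-(1+\vare)t^{k-1}}.$$
Also $2k-1+\eta\le (2k-1)(1+\vare)$. Thus $N$ is large enough for \ref{general}, with $V_i=[N]$ for each $i$, and with the colouring extended arbitrarily from $A$ to $[N]^k$. This gives \ref{dense}. Taking $\delta=1$ gives the upper bound in \ref{main}, and the lower bound is \ref{random}.~\bbox

\section{Blow-ups}\label{sec:blowups}

To deduce \ref{blowup} from \ref{general}, we need many grids lying in the set of copies of $F$. The bound from \ref{boxcount} has exponent $s^h$, which is too weak when $h>k$. What we need is the following counting form of the theorem of Nikiforov and Mubayi~\cite{nikiforov,mubayi}. We include a proof to keep the paper self-contained.

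\begin{thm}\label{count}
Let $F$ be a $k$-graph with vertex set $[h]$ and edges $e_1,\ldots,e_m$, where $m\ge 1$. For $1\le j\le m$ let $B_j\subseteq V$ depend only on $e_j$, and let $A=B_1\cap\cdots\cap B_m$. If $|A|\ge\gamma|V|$, where $\gamma>0$, then $Z_s(A)\ge (m+1)^{-s^k/\gamma}$ for all $s\ge 1$.
\end{thm}
\Proof
For $w:V\to[0,\infty)$, let $\|w\|=Z_s(w)^{1/s^k}$.

\step{1}{If $B\subseteq V$ depends only on a set $e$ of size $k$, then $\|w\|\le \|w1_B\|+\|w1_{V\setminus B}\|$.}

\noindent For $I\subseteq [s]^e$, consider the contribution to $Z_s(w)$ from the grids $Y$ such that for all $\nu\in [s]^h$, $Y(\nu)\in B$ if and only if $\nu_e\in I$. Each grid is counted for exactly one $I$. By \ref{holder} with $J=e$, the contribution is at most $\|w1_B\|^{|I|}\,\|w1_{V\setminus B}\|^{s^k-|I|}$. Summing over $I$ gives (1), by the binomial theorem.

\medskip

Let $\lambda=\gamma^{-1}\log(m+1)$. Let $w$ equal $\exp(\lambda s^{k-h})$ on $A$, and $1$ elsewhere. Each of the $s^h$ points of a random $s$-grid is uniformly distributed in $V$, so Jensen's inequality gives $Z_s(w)\ge \exp(\lambda\gamma s^k)$. Thus $\|w\|\ge m+1$.

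Let $A_0=V$, and $A_j=B_1\cap\cdots\cap B_j$ for $1\le j\le m$. By (1),
$$\|w1_{A_{j-1}}\|\le \|w1_{A_j}\|+\|w1_{A_{j-1}\setminus B_j}\|\le \|w1_{A_j}\|+1,$$
because $w=1$ outside $A$. Summing over $j$ shows that $\|w1_A\|\ge 1$. But $\|w1_A\|=\exp(\lambda)Z_s(A)^{1/s^k}$, and so $Z_s(A)\ge \exp(-\lambda s^k)=(m+1)^{-s^k/\gamma}$.~\bbox

\noindent{\bf Proof of \ref{blowup}.}\ \
Let $F$ have vertex set $[h]$ and $m$ edges. Assign each vertex of $G$ to one of $V_1,\ldots,V_h$, uniformly and independently, and let $A$ be the set of copies of $F$ that belong to $V=V_1\times\cdots\times V_h$. Each copy belongs to $A$ with probability $h^{-h}$, so we may fix an assignment with $|A|\ge \gamma (n/h)^h$. Since $|V|\le (n/h)^h$, we have $|A|\ge\gamma|V|$. Since $|A|\le |V_i|n^{h-1}$, we have $|V_i|\ge \gamma h^{-h}n\ge n^{1/2}$ for each $i$, when $n$ is large.

For $e\in E(F)$ and $x\in V_e$, let $\chi_e(x)$ be the colour of $\{x_i:i\in e\}$ if this set is an edge of $G$, and define $\chi_e(x)$ arbitrarily otherwise. Let
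$$t=\left\lfloor\left(\frac{\log n}{6km\log\log n}\right)^{1/(k-1)}\right\rfloor.$$
The sets $V_i$ are disjoint, so $A$ is the set of all $x\in V$ such that $\{x_i:i\in e\}\in E(G)$ for each $e\in E(F)$. Hence \ref{count} applies, and for large $n$ it gives
$$Z_{2t}(A)^{-1/t}\le (m+1)^{2^kt^{k-1}/\gamma}\le t^{t^{k-1}}.$$
Since $(2k-1)m+2\le 3km$ and $t\le\log n$, it follows that
$$Z_{2t}(A)^{-1/t}\;t^{((2k-1)m+1)t^{k-1}}\le t^{3kmt^{k-1}}\le n^{1/2}\le |V_i|$$
for each $i$. By \ref{general} with $\eta=1$, the set $A$ includes a canonical $t$-box, and this is the required blow-up.~\bbox

Finally we turn to colourings of all the $k$-subsets of $[n]$.

\bigskip

\noindent{\bf Proof of \ref{blocks}.}\ \
For a set $e=\{e_1<\cdots<e_k\}$ of integers and $P\subseteq [k]$, let $e[P]=\{e_i:i\in P\}$. Let $h'$ satisfy \ref{erdosrado} for $k,h$. By Ramsey's theorem there exists $h''$ such that every colouring of the $k$-subsets of $[h'']$ with $2^k$ colours has a monochromatic set of size $h'$. Let $F$ be the complete $k$-graph on $[h'']$, and let $m=\binom{h''}{k}$.

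Choose intervals $V_1<\cdots<V_{h''}$ in $[n]$, each of size $\lfloor n/h''\rfloor$, and let $A=V=V_1\times\cdots\times V_{h''}$. The given colouring induces a colouring of $V_e$ for each $e\in E(F)$. Define $t$ as in the previous proof. Since $Z_{2t}(A)=1$, and $|V_i|\ge n^{1/2}\ge t^{3kmt^{k-1}}$ for large $n$, \ref{general} with $\eta=1$ gives a canonical $t$-box $X_1\times\cdots\times X_{h''}$. Let $J_e\;(e\in E(F))$ and $\sim$ be as in the definition of ``canonical''.

Colour each $e\in E(F)$ by the set $P\subseteq [k]$ with $J_e=e[P]$. By the choice of $h''$, there is a set of $h'$ indices on whose $k$-subsets $P$ is constant. Now colour those $k$-subsets by their $\sim$-classes. By the choice of $h'$, there is a set $I$ of $h$ of these indices, and $Q'\subseteq [k]$, such that for all $k$-subsets $e,f$ of $I$, $e\sim f$ if and only if $e[Q']=f[Q']$.

Take the blocks $X_i\;(i\in I)$. Two transversal sets $\{x_1<\cdots<x_k\}$ and $\{y_1<\cdots<y_k\}$ have the same colour if and only if $x_i,y_i$ lie in the same block for all $i\in Q'$, and $x_i=y_i$ for all $i\in P$. Equal elements lie in the same block, so the theorem holds with $Q=P\cup Q'$.~\bbox

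\end{document}
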